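\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\HT{H_{T}}
\def\HH{\mathbf H}
\def\AA{\mathcal A}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title[A realization threshold]{A realization threshold for small complexes\\in equivariant cohomology}
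\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(T\) be a torus of rank~\(r\). Iyengar and Walker used mapping cones on symplectic classes in~\(H_{2}(T)\) to construct dg modules over \(R=H^{*}(BT)\) that violate the algebraic form of the toral rank conjecture. We apply \(k\) such cones to the cohomology of the \(2n\)-skeleton of~\(BT\). The resulting module can have rank below~\(2^{r}\) once \(k>2n\). For classes of large rank we show that it comes from a \(T\)-space if and only if \(k\le n\). The obstruction persists if the cones are replaced by any finite complex with finite-dimensional homology over the polynomial ring on the \(k\)~classes. In that generality it forces at least a constant times~\(r^{k}\) cells in the orbit space.
\end{abstract}

\maketitle

\section{Introduction}

Let \(T\cong(S^{1})^{r}\) be a torus, and let \(R=H^{*}(BT)=\Q[t_{1},\dots,t_{r}]\) with maximal homogeneous ideal~\(\m\). For a \(T\)-manifold~\(X\) with fixed points, the syzygy order of the \(R\)-module~\(\HT^{*}(X)\) governs the exactness of the Atiyah--Bredon sequence \cite{AFP}. For locally standard actions Franz has shown how to read it off the orbit space \cite{Franz}. If all isotropy groups are finite, then \(\HT^{*}(X)\) is a torsion module, and the syzygy order carries no information. The object to study is then the dg \(R\)-module~\(A(X)\) of rational forms on the Borel construction.

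We call a dg \(R\)-module~\(C\) \emph{realizable} if it is quasi-isomorphic to~\(A(X)\) for a non-empty finite \(T\)-CW complex~\(X\). Its \emph{rank} is \(\dim H^{*}(C\otimes^{L}_{R}\Q)\), which equals \(\dim H^{*}(X)\) in the realizable case. Halperin's toral rank conjecture \cite{Halperin} says that a realizable module with finite-dimensional cohomology has rank at least~\(2^{r}\).

Iyengar and Walker~\cite{IW} found that this bound fails for arbitrary dg modules. Any class \(\omega\in H_{2}(T)\) acts on dg \(R\)-modules with finite-dimensional cohomology. If \(\omega\) is symplectic, then the mapping cone of~\(\omega\) acting on~\(\Q\) has rank of order \(2^{r}/\sqrt{r}\). This module is not realizable, for a simple reason: \(\m\) annihilates the unit in cohomology, but does not act trivially on the module up to homotopy.

There is an obvious way to try to repair the defect. One starts with
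\begin{equation}
  S_{n}=R/\m^{n+1}
\end{equation}
instead of~\(\Q\), which multiplies the rank by about~\(r^{n}\). One then takes cones on several classes, each of which gains a factor~\(\sqrt{r}\). This paper determines how far the procedure can be carried out with spaces.

Let \(k\ge1\), and let \(\omega=(\omega_{1},\dots,\omega_{k})\) be classes in \(H_{2}(T)\), considered as alternating forms on~\(H^{2}(BT)\). We write \(\rho(\omega)\) for the least rank of a non-trivial complex linear combination of them. We say that \(\omega\) is a \emph{block system} if \(r=2km+1\) and the~\(\omega_{l}\) are standard symplectic forms in \(k\) disjoint sets of \(2m\) coordinates; then \(\rho(\omega)=2m\). Let \(C(n,\omega)\) be the iterated mapping cone of \(\omega_{1}\),~\dots,~\(\omega_{k}\) acting on~\(S_{n}\); see~\eqref{eq:C} for an explicit model.

\begin{theorem}
  \label{thm:threshold}
  If \(k\le n\), then \(C(n,\omega)\) is realized by a connected finite free \(T\)-CW complex. If \(k>n\) and \(\rho(\omega)\ge4k^{2}+k\), then no shift of it is realizable.
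\end{theorem}

For block systems the rank of~\(C(n,\omega)\) is of order \(2^{r}r^{n-k/2}\) (Proposition~\ref{thm:rank}). A counterexample to the toral rank conjecture would therefore need \(k\ge2n\), and spaces allow exactly half as many cones. The permitted cones do produce cancellation of a large order.

\begin{corollary}
  \label{thm:cancellation}
  For every~\(n\ge1\) there is a constant~\(c\) such that for infinitely many~\(r\) some connected finite free \(T\)-CW complex~\(X\) satisfies
  \begin{equation*}
    \dim H^{*}(X)\le c\,r^{-n/2}\,\dim\Tor^{R}(\HT^{*}(X),\Q).
  \end{equation*}
\end{corollary}

The iterated cone is obtained by tensoring with the Koszul complex of the polynomial ring \(W=\Q[w_{1},\dots,w_{k}]\), where \(w_{l}\) has homological degree~\(2\) and acts as~\(\omega_{l}\). One may use instead any finitely generated semifree dg \(W\)-module~\(G\) whose homology is non-zero and finite-dimensional. We denote the result by \(C(n,\omega,G)\). We normalize \(G\) so that its homology starts in degree~\(0\), and we fix an integer~\(a\ge1\) such that \(H_{j}(G)=0\) for \(j\ge2a\).

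This extra freedom matters. For suitable~\(G\) and any \(k\ge3\), the module~\(C(1,\omega,G)\) has rank~\(o(2^{r})\), and the annihilator of its unit does act trivially up to homotopy (Section~\ref{sec:examples}). Our main result excludes these modules, too.

\begin{theorem}
  \label{thm:obstruction}
  Assume that \(\rho(\omega)\ge4k^{2}m+k\) for some integer~\(m\ge a\).
  \begin{enumroman}
  \item \label{ob1}
    If \(k>n\), then no shift of \(C(n,\omega,G)\) is realizable.
  \item \label{ob2}
    Let \(X\) be a finite \(T\)-CW complex with finite isotropy groups such that \(C(n,\omega,G)\) is quasi-isomorphic over~\(R\) to a dg \(A(X)\)-module. If \(m\ge2a\), then
    \begin{equation*}
      \dim\HT^{*}(X)\ge\Bigl(\frac{m}{2a^{2}}\Bigr)^{k}.
    \end{equation*}
  \end{enumroman}
\end{theorem}

For a block system one can take \(m\) proportional to~\(r\). Thus \(k\) classes gain a factor of order~\(r^{k/2}\), but they require of the order of~\(r^{k}\) cells.

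\begin{corollary}
  \label{thm:trc}
  Fix \(n\), \(k\) and~\(G\). There is a constant~\(c>0\) such that, for \(\rho(\omega)\) large enough, any \(T\)-space~\(X\) realizing \(C(n,\omega,G)\) satisfies
  \begin{equation*}
    \dim H^{*}(X)\ge c\,r^{n/2}\,2^{r}\ge2^{r}.
  \end{equation*}
\end{corollary}

These results fall short of the toral rank conjecture itself. We neither prove nor disprove it, and we obtain no new bound valid for all \(T\)-spaces. We only settle it for the family just described.

Section~\ref{sec:prelim} recalls Koszul duality and defines the complexes, whose ranks are estimated in Section~\ref{sec:rank}. We construct the spaces in Section~\ref{sec:realization} and establish the obstruction in Section~\ref{sec:obstruction}. Section~\ref{sec:previous} comments on earlier work, and Section~\ref{sec:examples} contains the examples announced above.

\section{Preliminaries}
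\label{sec:prelim}

\subsection{Standing assumptions}

All coefficients are rational, and unadorned tensor products are over~\(\Q\). We write \(V=H_{1}(T)\), with basis \(e_{1}\),~\dots,~\(e_{r}\) dual to the~\(t_{i}\). Then \(E=H_{*}(T)\) is the exterior algebra on~\(V\), a Hopf algebra with primitive generators. Modules over~\(E\) and~\(W\) are graded homologically and modules over~\(R\) cohomologically. The Koszul sign rule is in force. Recall that a morphism in the derived category with semifree source is represented by a chain map, uniquely up to homotopy.

We will use the following form of Kelly's ghost lemma \cite{Kelly}.

\begin{lemma}
  \label{thm:ghost}
  Let \(M\) be a dg module with a filtration having \(j\) subquotients, each of them free with zero differential. Any composition of \(j\) morphisms in the derived category that starts at~\(M\) is zero if each of the morphisms induces zero in homology.
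\end{lemma}

\begin{proof}
  The first morphism vanishes on the lowest piece of the filtration, hence factors through the quotient by it. Now use induction.
\end{proof}

\subsection{Koszul duality}
\label{sec:koszul}

For a finite-dimensional dg \(E\)-module~\(N\) with dual~\(N^{\vee}\) set
\begin{equation}
  \HH(N)=R\otimes N^{\vee},
  \qquad
  d=d_{N^{\vee}}+\sum_{i}t_{i}\,e_{i}.
\end{equation}
By Koszul duality \cite[Sec.~8]{GKM}, \(\HH\) induces an anti-equivalence from the derived category of dg \(E\)-modules with finite-dimensional homology to that of perfect dg \(R\)-modules. It satisfies
\begin{equation}
  \HH(\Q)=R,
  \qquad
  \HH(N\otimes N')=\HH(N)\otimes_{R}\HH(N'),
  \qquad
  H^{*}(\HH(N))=\Ext_{E}(N,\Q),
\end{equation}
where \(E\) acts diagonally on~\(N\otimes N'\). The rank of~\(\HH(N)\) is \(\dim H_{*}(N)\).

Let \(X\) be a finite \(T\)-CW complex with finite isotropy groups. Then \(A(X)\) is a commutative dg \(R\)-algebra (cdga) with finite-dimensional cohomology. It is quasi-isomorphic to~\(\HH(F)\) for a semifree dg \(E\)-module~\(F\) with \(\dim\HT^{*}(X)\) generators. The unit of~\(A(X)\) corresponds to a chain map
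\begin{equation}
  \epsilon\colon F\to\Q.
\end{equation}

We say that \((F,\epsilon)\) \emph{absorbs} a dg \(E\)-module~\(N\) if \(\epsilon\otimes1\colon F\otimes N\to N\) has a section in the derived category. This holds whenever \(\HH(N)\) is quasi-isomorphic to a dg \(A(X)\)-module, since the module structure then gives a retraction of \(\HH(N)\to A(X)\otimes^{L}_{R}\HH(N)\). In particular, \((F,\epsilon)\) absorbs \(F\) and its shifts. This is the only property of spaces that enters our obstruction.

\subsection{The complexes}

Let \(\Gamma=\bigoplus_{j}\Gamma^{j}\) be the graded dual of~\(R\). It is the divided power algebra on~\(V\), with \(\Gamma^{j}\) in degree~\(2j\). The truncation
\begin{equation}
  F_{n}=E\otimes\Gamma^{\le n},
  \qquad
  d=\sum_{i}e_{i}\otimes t_{i},
\end{equation}
of the minimal resolution of~\(\Q\) has the property that \(\HH(F_{n})\) is quasi-isomorphic to~\(S_{n}\). We let \(W\) act on~\(F_{n}\) through \(w_{l}\mapsto\omega_{l}\) and define
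\begin{equation}
  N(n,\omega,G)=F_{n}\otimes_{W}G,
  \qquad
  C(n,\omega,G)=\HH(N(n,\omega,G)).
\end{equation}
We may and will assume \(G\) to be minimal, so that \(\bar G=G\otimes_{W}\Q\) has zero differential.

Let \(K_{a}\) be the Koszul complex of~\(W\) on \(w_{1}^{a}\),~\dots,~\(w_{k}^{a}\), with exterior generators \(v_{1}\),~\dots,~\(v_{k}\) of degree~\(2a+1\). For \(G=K_{1}\) we drop \(G\) from the notation. After adjusting the signs of generators we have
\begin{equation}
  \label{eq:C}
  \begin{gathered}
    C(n,\omega)=R\otimes\Lambda(\xi_{1},\dots,\xi_{r})\otimes S_{n}\otimes\Lambda(u_{1},\dots,u_{k}),\\
    d=\sum_{i}(t_{i}-s_{i})\,e_{i}+\sum_{l}u_{l}\,\omega_{l}.
  \end{gathered}
\end{equation}
Here \(\deg\xi_{i}=1\) and \(\deg u_{l}=3\). The element~\(s_{i}\) is the image of~\(t_{i}\) in the factor~\(S_{n}\), and \(E\) acts on \(\Lambda(\xi)\) by \(e_{i}=\partial/\partial\xi_{i}\).

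We give \(t_{i}\), \(s_{i}\) and~\(\xi_{i}\) \emph{weight}~\(1\) and \(u_{l}\) weight~\(2\). The \emph{height} of an element is its degree minus its weight. Thus \(\xi_{i}\) has height~\(0\), while \(t_{i}\), \(s_{i}\) and~\(u_{l}\) have height~\(1\). The differential preserves the weight and raises the height by~\(1\).

\begin{lemma}
  \label{thm:cohomology}
  There is an isomorphism of bigraded \(R\)-modules
  \begin{equation*}
    H^{*}(C(n,\omega))\cong S_{n}\otimes\Lambda(u_{1},\dots,u_{k}).
  \end{equation*}
\end{lemma}

\begin{proof}
  The right-hand side is a subcomplex with zero differential. Filter by the degree in the~\(u_{l}\). The associated graded complex is a sum of Koszul complexes on the regular sequence \(t_{i}-s_{i}\) in~\(R\otimes S_{n}\), so the inclusion is a quasi-isomorphism. For~\(x\) in the subcomplex we have \(d(\xi_{i}x)=(t_{i}-s_{i})x\), so \(t_{i}\) acts as~\(s_{i}\) in cohomology.
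\end{proof}

\section{Ranks}
\label{sec:rank}

\begin{proposition}
  \label{thm:rank}
  Fix \(n\), \(k\) and~\(G\). There are constants \(c\),~\(c'>0\) such that
  \begin{equation*}
    \rank C(n,\omega,G)\ge c\,2^{r}\,r^{n-k/2}
  \end{equation*}
  for all \(r>n\) and all~\(\omega\), and \(\rank C(n,\omega,G)\le c'\,2^{r}\,r^{n-k/2}\) for block systems.
\end{proposition}

\begin{proof}
  Write \(b(G)=\dim H_{*}(F_{n}\otimes_{W}G)\). This number is subadditive on exact triangles of semifree \(W\)-modules.

  We first reduce to \(G=K_{1}\). The module~\(G\) is an iterated extension of \(\dim H_{*}(G)\) shifts of \(\Q\simeq K_{1}\). On the other hand, \(G\otimes_{W}K_{1}\simeq\bar G\) is a non-empty sum of shifts of~\(K_{1}\), and it is an iterated extension of \(2^{k}\) shifts of~\(G\). Hence
  \begin{equation}
    2^{-k}\,b(K_{1})\le b(G)\le\dim H_{*}(G)\cdot b(K_{1}).
  \end{equation}

  For the lower bound consider the Euler characteristic of \(C(n,\omega)\otimes_{R}\Q\), graded by weight,
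  \begin{equation}
    \label{eq:chi}
    \chi(z)=(1-z)^{r}\,(1-z^{2})^{k}\,\sum_{j=0}^{n}\binom{r+j-1}{j}z^{j}.
  \end{equation}
  We have \(b(K_{1})\ge|\chi(z)|\) whenever \(|z|=1\). Take \(z=-e^{i\theta}\) with \(\theta=r^{-1/2}\). Then \(|1-z|^{r}=2^{r}\cos^{r}(\theta/2)\ge\frac78\,2^{r}\) and \(|1-z^{2}|=2\sin\theta\ge\theta\). The last factor of~\eqref{eq:chi} has absolute value at least
  \begin{equation}
    \label{eq:last-factor}
    \binom{r+n-1}{n}-\sum_{j<n}\binom{r+j-1}{j}=\Bigl(1-\frac nr\Bigr)\binom{r+n-1}{n}.
  \end{equation}
  This gives the first claim.

  For the upper bound we use \cite[Prop.~2.1]{IW}: the mapping cone of a symplectic form acting on the exterior algebra in \(2m\) variables has homology of dimension \(\binom{2m+2}{m+1}\le4^{m+1}/\sqrt{\pi(m+1)}\). Since \(F_{n}\) is an iterated extension of \(\binom{r+n}{n}\) shifts of~\(E\), the Künneth formula gives, for a block system,
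  \begin{equation*}
    b(K_{1})\le2\binom{r+n}{n}\binom{2m+2}{m+1}^{k}
    \le2^{r}\binom{r+n}{n}\Bigl(\frac{4}{\sqrt{\pi(m+1)}}\Bigr)^{k}.
    \qedhere
  \end{equation*}
\end{proof}

\section{Realization}
\label{sec:realization}

We construct a product on~\(C(n,\omega)\) by a stable range argument. The complex lies outside the stable range for the cohomological degree. It lies inside for the height, provided that we work over
\begin{equation}
  R'=R\otimes\Lambda(u_{1},\dots,u_{k}).
\end{equation}

\begin{proposition}
  \label{thm:cdga}
  If \(k\le n\), then \(C(n,\omega)\) is quasi-isomorphic as a bigraded dg \(R\)-module to a bigraded cdga over~\(R\).
\end{proposition}

\begin{proof}
  The complex~\eqref{eq:C} is a finitely generated semifree \(R'\)-module. Splitting off contractible summands, we replace it by a minimal one,~\(C'\), whose space of generators is
  \begin{equation}
    H^{*}(C(n,\omega)\otimes_{R'}\Q)=\Tor^{R}(S_{n},\Q).
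  \end{equation}
  Because \(\m^{n+1}\) has a linear resolution, this space is \(\Q\cdot1\oplus U\), where \(1\) has weight and height~\(0\) and \(U\) has height~\(n\ge1\) and positive weight. We have \(d(1)=0\) for weight reasons.

  Let \(\AA=R'\otimes\Sym(U)\) be the free graded commutative \(R'\)-algebra on~\(U\). Extend \(d\colon U\to C'=R'\oplus(R'\otimes U)\) to an \(R'\)-linear derivation of~\(\AA\). It has square zero because this is so on~\(U\). Then \(C'\) is a subcomplex of~\(\AA\), and \(\AA/C'=R'\otimes\Sym^{\ge2}(U)\) lives in heights~\(\ge2n\). Therefore the map
  \begin{equation}
    H^{*}(C')\to H^{*}(\AA)
  \end{equation}
  is bijective in heights~\(<2n\) and injective in height~\(2n\). By Lemma~\ref{thm:cohomology}, its source vanishes in heights greater than \(n+k\le2n\).

  Let \(B\subset\AA\) be the space of coboundaries of height~\(2n\). Let \(H\subset C'\) be a space of cocycles of height~\(2n\) representing the cohomology of~\(C'\) in that height. By injectivity, \(B\cap H=0\). Choose a complement~\(Y\) to \(B\oplus H\) in the height~\(2n\) part of~\(\AA\), making all choices homogeneous for the weight. Let \(I\) be the sum of~\(Y\) and all parts of~\(\AA\) of height~\(>2n\).

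  The height~\(0\) part of~\(\AA\) is \(\Q\), so \(I\) is a differential ideal. Since \(Y\cap B=0\), passing to~\(\AA/I\) does not change the cohomology in heights~\(<2n\). In height~\(2n\) the cohomology of~\(\AA/I\) is~\(H\), and above it is zero. Hence \(C'\to\AA/I\) is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:threshold}]
  The cdga~\(\AA/I\) has finite-dimensional cohomology with \(H^{0}=\Q\) and \(H^{1}=0\). It is therefore a model of a simply connected finite CW complex~\(Z\), \emph{cf.}~\cite[Secs.~9 and~17]{FHT}. For some integer~\(c>0\) the classes \(c\,t_{i}\in H^{2}(Z)\) are integral, and they define a principal \(T\)-bundle \(X\to Z\). Its total space is a finite free \(T\)-CW complex, connected because the~\(t_{i}\) are linearly independent in~\(H^{2}(Z)\).

  As a dg \(R\)-module, \(A(X)\) is quasi-isomorphic to~\(\AA/I\) with \(t_{i}\) acting as~\(c\,t_{i}\). Multiplication by~\(c^{j}\) in weight~\(j\) identifies this module with the original one.
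\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:cancellation}]
  Let \(X\) realize \(C(n,\omega)\) for a block system with \(k=n\). Then \(\dim H^{*}(X)\le c'\,2^{r}r^{n/2}\) by Proposition~\ref{thm:rank}. By Lemma~\ref{thm:cohomology}, \(\HT^{*}(X)\) is a sum of shifts of~\(S_{n}\). Evaluating the Euler characteristic of \(\Tor^{R}(S_{n},\Q)\) at \(z=-1\), we see that its dimension is at least \(2^{r}\) times the number~\eqref{eq:last-factor}, which is of order~\(r^{n}\).
\end{proof}

\section{The obstruction}
\label{sec:obstruction}

\subsection{Reduction to block forms}

Fix \(m\ge a\). For \(1\le l\le k\) let \(P_{l}\) be the exterior algebra on generators \(p_{l,1}\),~\dots,~\(p_{l,m}\), with augmentation ideal~\(\n_{l}\), and set \(P=P_{1}\otimes\dots\otimes P_{k}\). Let \(P'\) be the exterior algebra on generators~\(q_{l,i}\), indexed in the same way, and one more generator~\(q_{0}\). All generators have degree~\(1\).

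\begin{lemma}
  \label{thm:blocks}
  If \(\rho(\omega)\ge4k^{2}m+k\), then there is a surjection of graded algebras \(\pi\colon E\to P\otimes P'\) such that, for all~\(l\),
  \begin{equation*}
    \pi(\omega_{l})=\sum_{i=1}^{m}p_{l,i}\,q_{l,i}.
  \end{equation*}
\end{lemma}

\begin{proof}
  We have to find \(2km+1\) linearly independent vectors \(x_{i}\in V^{\vee}\) with prescribed values \(\omega_{l}(x_{i},x_{j})\). We choose them one by one such that the vectors \(\omega_{l}(x_{i},-)\in V\), for all~\(l\) and~\(i\), stay linearly independent. This implies the independence of the~\(x_{i}\).

  Assume that \(j\le2km\) vectors have been chosen, and let \(U\subset V\) be the span of the \(kj\) vectors \(\omega_{l}(x_{i},-)\). The \(x\in V^{\vee}\) with the prescribed values \(\omega_{l}(x_{i},x)\) form an affine subspace of codimension~\(kj\). We must avoid those~\(x\) with \(\sum_{l}c_{l}\,\omega_{l}(x,-)\in U\) for some \(c\ne0\). Over the complex numbers, each point \(c\in\mathbb P^{k-1}\) excludes a linear subspace of codimension at least \(\rho(\omega)-kj\). Together they exclude a subvariety of codimension at least \(\rho(\omega)-kj-(k-1)>kj\). Hence a suitable rational~\(x\) exists.
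\end{proof}

Composing \(\pi\) with the projections, we get maps of Hopf algebras \(E\to P\) and \(E\to P'\), both of which annihilate all~\(\omega_{l}\). For a \(P\)-module~\(M\) and a \(P'\)-module~\(M'\), the diagonal action of~\(E\) on \(M\otimes M'\) is the one through~\(\pi\). For a semifree dg \(E\)-module~\(F\) we write \(F_{P}=P\otimes_{E}F\). Any chain map \(\epsilon\colon F\to\Q\) factors through~\(F_{P}\), and we use the same letter for the induced map.

\subsection{A lifting property}

For a subset \(A\subset\{1,\dots,m\}\) let \(p_{l,A}\) and~\(q_{l,A}\) be the corresponding monomials. Let \(J_{l}\) be the semifree dg \(P_{l}\)-module with basis~\(1\) and~\(v_{l,A}\), where \(A\) runs through the subsets of size~\(a\), and with
\begin{equation}
  d\,v_{l,A}=p_{l,A}.
\end{equation}
Set \(J=J_{1}\otimes\dots\otimes J_{k}\). The augmentation \(\alpha\colon J\to\Q\) sends \(1\) to~\(1\) and all other basis elements to~\(0\). The key step is that absorption, a statement about the diagonal action, yields a lift of~\(\alpha\).

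\begin{proposition}
  \label{thm:lift}
  Let \(\pi\) be as in Lemma~\ref{thm:blocks}, and let \(F\) be a semifree dg \(E\)-module with a chain map \(\epsilon\colon F\to\Q\). If \((F,\epsilon)\) absorbs \(N=N(n,\omega,G)\), then there is a \(P\)-linear chain map \(f\colon J\to F_{P}\) such that \(\epsilon f\) is homotopic to~\(\alpha\).
\end{proposition}

\begin{proof}
  We first place \(N\) between two simpler complexes. Since \(G\) is minimal with homology starting in degree~\(0\), it vanishes in negative degrees and has a generator~\(z\) of degree~\(0\), which is a cycle. There is a \(W\)-linear chain map \(\lambda_{G}\colon G\to\bar G\to\Q\) with \(\lambda_{G}(z)=1\). There is also a \(W\)-linear chain map \(\kappa_{G}\colon K_{a}\to G\) with \(\kappa_{G}(1)=z\), because the successive obstructions to defining it lie in~\(H_{j}(G)\) with \(j\ge2a\). For degree reasons \(\lambda_{G}\kappa_{G}\) vanishes on all monomials in the~\(v_{l}\) other than~\(1\).

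  Choose \(e\in V\) with \(\pi(e)=q_{0}\), and let \(e^{(n)}\in\Gamma^{n}\) be its divided power. Then
  \begin{equation}
    y=e\otimes e^{(n)}\in F_{n}
  \end{equation}
  is a cycle, since \(e^{2}=0\) in~\(E\). Take a linear form on~\(\Gamma^{\le n}\) that vanishes on~\(\Gamma^{<n}\) and has value~\(1\) on~\(e^{(n)}\). Together with \(E\to P'\) it defines an \(E\)-linear map \(\lambda_{0}\colon F_{n}\to P'\). This is a chain map because \(dF_{n}\subset E\otimes\Gamma^{<n}\), and \(\lambda_{0}(y)=q_{0}\). We obtain \(E\)-linear chain maps
  \begin{equation}
    \kappa=y\otimes\kappa_{G}\colon E\otimes_{W}K_{a}\to N
    \qquad\text{and}\qquad
    \lambda=\lambda_{0}\otimes\lambda_{G}\colon N\to P'.
  \end{equation}
  Their composition has degree~\(1\). It sends \(1\) to~\(q_{0}\) and all other monomials in the~\(v_{l}\) to~\(0\).

  By assumption there is an \(E\)-linear chain map \(\sigma\colon N\to F\otimes N\) such that \((\epsilon\otimes1)\sigma\) is homotopic to the identity. Let \(\Psi\) be the composition
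  \begin{equation}
    E\otimes_{W}K_{a}
    \xrightarrow{\;\kappa\;} N
    \xrightarrow{\;\sigma\;} F\otimes N
    \xrightarrow{\;\mathrm{pr}\otimes\lambda\;} F_{P}\otimes P'.
  \end{equation}
  Then \((\epsilon\otimes1)\Psi\) is homotopic to~\(\lambda\kappa\). As \(E\) acts on \(F_{P}\otimes P'\) and on~\(P'\) through~\(\pi\), both maps and the homotopy descend to \((P\otimes P')\otimes_{W}K_{a}\).

  It remains to extract the coefficients of the monomials in the~\(q_{l,i}\). We have
  \begin{equation}
    \pi(\omega_{l})^{a}=a!\sum_{|B|=a}\pm\,p_{l,B}\,q_{l,B}.
  \end{equation}
  Let \(q_{l}=q_{l,1}\cdots q_{l,m}\), and let \(A^{c}\) be the complement of a set~\(A\) of size~\(a\). The product \(q_{l,A^{c}}\,q_{l,B}\) is zero unless \(B=A\), whence
  \begin{equation}
    d(q_{l,A^{c}}\,v_{l})=\pm\,a!\,p_{l,A}\,q_{l}.
  \end{equation}
  With suitable signs, the assignments \(1\mapsto q_{l}\) and \(v_{l,A}\mapsto\pm q_{l,A^{c}}\,v_{l}/a!\) therefore define a \(P_{l}\)-linear chain map of degree~\(m\) on~\(J_{l}\). The product of these maps is a \(P\)-linear chain map
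  \begin{equation}
    \phi\colon J\to(P\otimes P')\otimes_{W}K_{a}
  \end{equation}
  of degree~\(km\).

  Let \(\tau\colon P'\to\Q\) be the coefficient of the top monomial \(q_{1}\cdots q_{k}\,q_{0}\). Then \(f=(1\otimes\tau)\Psi\phi\colon J\to F_{P}\) is a \(P\)-linear chain map of degree~\(0\), and \(\epsilon f\) is homotopic to \(\tau\lambda\kappa\phi=\pm\alpha\). We change the sign of~\(f\) if necessary.
\end{proof}

\subsection{Counting generators}

We now show that \(\alpha\) does not factor through a short or a small complex.

\begin{proposition}
  \label{thm:count}
  Let \(M\) be a semifree dg \(P\)-module with \(h\) generators, and assume that \(\alpha\colon J\to\Q\) factors through~\(M\) up to homotopy.
  \begin{enumroman}
  \item \label{ct1}
    Any filtration of~\(M\) whose subquotients are free with zero differential has at least \(k+1\) subquotients.
  \item \label{ct2}
    If \(m\ge2a\), then \(h\ge(m/2a^{2})^{k}\).
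  \end{enumroman}
\end{proposition}

\begin{proof}
  Set \(D_{l}=\n_{l}/\n_{l}^{a+1}\) and \(D=D_{1}\otimes\dots\otimes D_{k}\). Note that each~\(\n_{l}^{a}\) annihilates~\(D\). The exact sequence
  \begin{equation}
    0\to D_{l}\to P_{l}/\n_{l}^{a+1}\to\Q\to0
  \end{equation}
  has a connecting morphism \(\theta_{l}\colon\Q\to\Sigma D_{l}\). The tensor product
  \begin{equation}
    \theta=\theta_{1}\otimes\dots\otimes\theta_{k}\colon\Q\to\Sigma^{k}D
  \end{equation}
  is a composition of \(k\) morphisms, each of which induces zero in homology.

  The composition of~\(\theta_{l}\) with the augmentation of~\(J_{l}\) is represented by the chain map with \(1\mapsto0\) and \(v_{l,A}\mapsto\pm p_{l,A}\). Hence \(\theta\alpha\) is represented by a chain map~\(c\) that sends the top basis elements \(v_{1,A_{1}}\otimes\dots\otimes v_{k,A_{k}}\) of~\(J\) to a basis of
  \begin{equation}
    Z=\bigotimes_{l}\n_{l}^{a}/\n_{l}^{a+1}\subset D.
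  \end{equation}
  The boundary of a top basis element lies in \(\sum_{l}\n_{l}^{a}J\), and \(D\) has zero differential. So a homotopy cannot change the values of~\(c\) on these elements. Consequently, the image of any chain map homotopic to~\(c\) contains~\(Z\). In particular \(\theta\alpha\ne0\).

  Write \(\alpha\simeq\epsilon f\) with \(f\colon J\to M\) and \(\epsilon\colon M\to\Q\). Then \(\theta\epsilon\ne0\), and Lemma~\ref{thm:ghost} gives~\ref{ct1}.

  Represent \(\theta\epsilon\) by a chain map \(c'\colon M\to\Sigma^{k}D\). Since \(c'f\) is homotopic to~\(c\), the image of~\(c'\) contains~\(Z\). This image is generated by \(h\) elements, and any cyclic submodule of~\(D\) is a quotient of \(\bigotimes_{l}P_{l}/\n_{l}^{a}\). Thus
  \begin{equation}
    \binom ma^{k}\le h\,\biggl(\sum_{j<a}\binom mj\biggr)^{k}.
  \end{equation}
  For \(m\ge2a\) the sum is at most \(a\binom m{a-1}\), which gives
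  \begin{equation*}
    h\ge\Bigl(\frac{m-a+1}{a^{2}}\Bigr)^{k}\ge\Bigl(\frac{m}{2a^{2}}\Bigr)^{k}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
  Choose \(\pi\) as in Lemma~\ref{thm:blocks}.

  \ref{ob1}: Assume that a shift of \(C(n,\omega,G)\) is realizable. By Section~\ref{sec:koszul}, there is a shift~\(F\) of \(N=N(n,\omega,G)\) and a map \(\epsilon\colon F\to\Q\) such that \((F,\epsilon)\) absorbs~\(N\). By Proposition~\ref{thm:lift}, \(\alpha\) factors through~\(F_{P}\) up to homotopy. The classes~\(\omega_{l}\) map to zero in~\(P\), and \(G\) is minimal. Hence, up to a shift,
  \begin{equation}
    F_{P}=P\otimes\Gamma^{\le n}\otimes\bar G,
  \end{equation}
  with the differential coming from~\(F_{n}\) alone. The filtration by the degree in~\(\Gamma\) has \(n+1\) subquotients, all free with zero differential. Proposition~\ref{thm:count}\,\ref{ct1} now gives \(k\le n\).

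  \ref{ob2}: Let \((F,\epsilon)\) correspond to~\(X\) as in Section~\ref{sec:koszul}. It absorbs~\(N\), and \(F_{P}\) has \(\dim\HT^{*}(X)\) generators. Apply Propositions~\ref{thm:lift} and~\ref{thm:count}\,\ref{ct2}.
\end{proof}

The second part of Theorem~\ref{thm:threshold} is the case \(G=K_{1}\) and \(m=a=1\). To get Corollary~\ref{thm:trc}, note that realizability implies \(1\le k\le n\) for large~\(\rho(\omega)\). Since \(r\ge\rho(\omega)\), the claim follows from the lower bound in Proposition~\ref{thm:rank}.

\section{Relation to previous work}
\label{sec:previous}

\subsection{Non-realizability}

The mapping cone construction and the Lefschetz computation behind Proposition~\ref{thm:rank} are due to Iyengar--Walker~\cite{IW}. Their dg module is the case \(n=0\), \(k=1\) of ours, and they show in \cite[Sec.~4]{IW} that it is not realizable. Rüping--Stephan~\cite{RS} proved the corresponding statement for the complexes over \((\Z/p)^{r}\) constructed in the same paper, using a multiplicative spectral sequence. Theorem~\ref{thm:obstruction} extends the rational statement to all~\(n\), \(k\) and~\(G\), and Theorem~\ref{thm:threshold} shows that the range \(k>n\) is optimal.

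Bounding the length of a filtration by means of Lemma~\ref{thm:ghost} is a standard technique; see Avramov--Buchweitz--Iyengar--Miller~\cite{ABIM}. The lift in Proposition~\ref{thm:lift} is what makes it applicable here. The truncation of a free commutative algebra in Proposition~\ref{thm:cdga} is the usual stable range construction of rational homotopy theory, applied to the height.

\subsection{Lower bounds}

Walker~\cite{Walker} proved the bound~\(2^{r}\) for minimal resolutions of non-zero modules of finite length over~\(R\). This implies the toral rank conjecture whenever \(A(X)\) is quasi-isomorphic to its cohomology as an \(R\)-module. Such actions are studied by Amann--Zoller~\cite{AZ}, who also give examples without this property. Corollary~\ref{thm:cancellation} shows that the rank of~\(A(X)\) can be smaller than that of its cohomology by any power of~\(r\).

In characteristic~\(2\), VandeBogert~\cite{VandeBogert} has recently proved the bound~\(2^{r}\) for all finite free complexes with non-zero homology of finite length. The phenomenon studied here therefore does not occur at that prime.

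\section{Examples}
\label{sec:examples}

If a dg \(R\)-module is quasi-isomorphic to a cdga over~\(R\), then every element of~\(R\) that annihilates the unit in cohomology acts on the module as zero up to homotopy. We exhibit modules of rank~\(o(2^{r})\) that pass this test.

Let \(k\ge3\), and consider the cdga
\begin{equation}
  L=\Lambda(u_{l},\,z_{ll'}:1\le l\le k,\ l<l'\le k),
  \qquad
  d_{L}z_{ll'}=u_{l}\,u_{l'},
\end{equation}
with \(u_{l}\) of degree~\(3\) and \(z_{ll'}\) of degree~\(5\). Let \(G\) be a minimal model of the \(W\)-module \(W\otimes L^{\vee}\) whose differential is obtained by dualizing \(d_{L}+\sum_{l}w_{l}u_{l}\) on~\(L\). This module is an iterated extension of shifts of~\(K_{1}\), and its homology in degree~\(0\) is~\(\Q\). So \(G\) is of the kind considered before. As in~\eqref{eq:C}, the module~\(C(1,\omega,G)\) is represented by
\begin{equation}
  C=R\otimes\Lambda(\xi)\otimes S_{1}\otimes L,
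  \qquad
  d=\sum_{i}(t_{i}-s_{i})\,e_{i}+\sum_{l}u_{l}\,\omega_{l}+d_{L}.
\end{equation}

\begin{proposition}
  The annihilator of the class of~\(1\) in~\(H^{*}(C)\) is~\(\m^{2}\), and every element of~\(\m^{2}\) acts on~\(C\) as zero up to \(R\)-linear homotopy.
\end{proposition}

\begin{proof}
  As in Lemma~\ref{thm:cohomology}, the inclusion \(S_{1}\otimes L\hookrightarrow C\) is a quasi-isomorphism, and \(t_{i}\) acts as~\(s_{i}\) in cohomology. This proves the first claim.

  Write \(c_{l,i}=[\omega_{l},\xi_{i}]\) for the commutator of the two operators. It is given by an element of~\(V\). Multiplication by~\(\xi_{i}\) is a homotopy between~\(t_{i}\) and the chain map \(s_{i}-\sum_{l}u_{l}\,c_{l,i}\). Since \(s_{i}s_{j}=0\), the product \(t_{i}t_{j}\) is homotopic to a linear combination of operators
  \begin{equation}
    u_{l}\,u_{l'}\,c\,c'
    \qquad\text{and}\qquad
    u_{l}\,s_{i}\,c
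  \end{equation}
  with \(l<l'\) and \(c\),~\(c'\in V\). The first one is the commutator of~\(d\) with \(z_{ll'}\,c\,c'\).

  For the second one write \(c=\sum_{j}\gamma_{j}e_{j}\), and let \(\eta\) be the derivation of~\(S_{1}\) with \(\eta(s_{j})=\gamma_{j}s_{i}\). It commutes with all terms of~\(d\) except \(\sum_{j}s_{j}e_{j}\), and its commutator with that term is~\(\pm s_{i}c\). Hence \([d,u_{l}\eta]=\pm u_{l}\,s_{i}\,c\).
\end{proof}

For block systems \(C\) has rank of order \(2^{r}r^{1-k/2}\) by Proposition~\ref{thm:rank}. Its cohomology \(S_{1}\otimes H^{*}(L)\) has dimension of order~\(r\) and is that of a simply connected space. Nevertheless, \(C\) is not realizable for large~\(r\). By Theorem~\ref{thm:obstruction}\,\ref{ob2}, it is not even a module over~\(A(X)\) for an almost free action unless \(\dim\HT^{*}(X)\) is at least a constant times~\(r^{k}\).

\end{document}
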